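\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbf E}
\newcommand{\eu}{\mathrm e}
\newcommand{\dint}{\mathrm d}
\newcommand{\rg}{\rho_{\mathrm{gen}}}
\newcommand{\rr}{\rho_{\mathrm{rev}}}

\title[Sharp burn-in for Markov chain Monte Carlo]{Sharp burn-in for Markov chain Monte Carlo\\ under a singular value gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove explicit bounds for the mean square error of Markov chain Monte Carlo for integrands in $L_p$, $p>2$. The only assumption on the chain is that $I-P$ has an inverse of norm at most $1/\gamma$ on the centered functions in $L_2$. The chain may be non-reversible, periodic or deterministic. After a burn-in which is logarithmic in the norm of the initial density, the mean square error is at most $(2-\gamma)/(n\gamma)+O((n\gamma)^{-2})$. The burn-in is optimal up to an additive term that does not depend on the initial distribution. For reversible chains we find a shorter burn-in, which is optimal in the same sense. Matching lower bounds give the order of the worst case error. For $p=2$ we show that a burn-in can be completely useless, which answers a question of Novak and Rudolf.
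\end{abstract}

\maketitle

\section{Introduction and results}

Let $\pi$ be a probability measure on a measurable space $(D,\mathfrak D)$. We want to approximate $S(f)=\int_D f\,\dint\pi$ by means of a Markov chain $(X_n)_{n\ge1}$ whose transition kernel $K$ has stationary distribution $\pi$. The law $\nu$ of $X_1$ is assumed to have a density $h=\dint\nu/\dint\pi$. The algorithm with burn-in $n_0$ and its error are
\[
S_{n,n_0}(f)=\frac1n\sum_{j=1}^n f(X_{j+n_0}),\qquad
e_\nu(S_{n,n_0},f)=\bigl(\E|S_{n,n_0}(f)-S(f)|^2\bigr)^{1/2}.
\]
Let $P$ be the Markov operator, $L_p=L_p(\pi)$, $L_2^0=\{f\in L_2\mid S(f)=0\}$ and $\beta=\norm{P-S}{L_2\to L_2}$. For $\beta<1$ and $p>2$, Rudolf \cite[Theorem~3.45(ii)]{Ru} proved
\begin{equation}\label{rudolf}
\sup_{\norm fp\le1}e_\nu(S_{n,n_0},f)^2\le\frac2{n(1-\beta)}+\frac2{n^2(1-\beta)^2},
\end{equation}
provided that
\[
n_0\log(\beta^{-1})\ge
\begin{cases}
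\frac p{2(p-2)}\log\bigl(\frac{32p}{p-2}\norm{h-1}{p/(p-2)}\bigr),&p\in(2,4),\\
\log(64\norm{h-1}2),&p\ge4.
\end{cases}
\]
Three questions arise. Is the assumption $\beta<1$ needed? How short can the burn-in be? Does the result extend to $p=2$?

We replace $\beta<1$ by a \emph{singular value gap} in the sense of Chatterjee \cite{Ch}. For some $\gamma\in(0,1)$ we assume
\begin{equation}\label{gap}
\norm{(I-P)g}2\ge\gamma\norm g2,\qquad g\in L_2^0. \tag{G}
\end{equation}
The bound $\beta\le1-\gamma$ implies \eqref{gap}. For a reversible chain, \eqref{gap} says that the spectrum on $L_2^0$ lies in $[-1,1-\gamma]$, so no lazy version is required. Deterministic cycles also satisfy \eqref{gap}. In particular the law of $X_n$ need not converge, and the usual justification of a burn-in is not available.

For $s\in(1,\infty)$ let $s'=s/(s-1)$ and $s^*=\max\{s,s'\}$. Given $q\in(1,\infty)$, put
\[
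b=1-\gamma,\qquad \kappa=q^*,\qquad \theta=1-\frac2\kappa,\qquad \xi=\operatorname{arcosh}\frac1b,
\]
and define
\[
\rg=b^{2/\kappa},\qquad \rr=\frac{\cosh(\theta\xi)}{\cosh\xi},\qquad
n_*=\frac{41+3\kappa\log(25\kappa)}\gamma .
\]
We treat two settings at once. In the \emph{general setting} $K$ is any kernel with \eqref{gap}, and $\rho=\rg$. In the \emph{reversible setting} $K$ is also reversible with respect to $\pi$, and $\rho=\rr$.

\begin{theorem}\label{main}
Let $p\in(2,\infty)$, $q=p/(p-2)$ and $h\in L_q$. In either setting the following holds.
\begin{enumerate}[(i)]
\item If
\begin{equation}\label{burn}
n_0\ge\frac{\log\norm hq}{\log(\rho^{-1})}+n_*,
\end{equation}
then for all $n\ge1$
\begin{equation}\label{bound}
\sup_{\norm fp\le1}e_\nu(S_{n,n_0},f)^2\le\frac{2-\gamma}{n\gamma}+\frac{16000}{n^2\gamma^2}.
\end{equation}
\item If in addition $\beta\le1-\gamma$ and \eqref{burn} holds with $2n_*$ in place of $n_*$, then \eqref{bound} holds with $2$ in place of $16000$.
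\end{enumerate}
\end{theorem}

Part (ii) with $\gamma=1-\beta$ gives \eqref{rudolf}, so we can compare the leading terms of the burn-in. For $p\le4$ the rate $\rg$ gives Rudolf's coefficient. For $p>4$ we need $h\in L_q$ only for an exponent $q<2$, and the leading term is at most $\log\norm h2/\log(\beta^{-1})$ by H\"older's inequality. For reversible chains and $p\ne4$ one has $\rr<\rg$. As $\gamma\to0$, this shortens the leading term by the factor $1+|1-4/p|$.

Both rates are optimal. Let $\mathcal E(n,n_0,M)$ be the supremum of $e_\nu(S_{n,n_0},f)^2$ over all kernels of the respective setting, all $\nu$ with $\norm hq\le M$, and all $f$ with $\norm fp\le1$.

\begin{theorem}\label{sharp}
Let $p\in(2,\infty)$, $q=p/(p-2)$, $M\ge1$, $n_0\ge0$ and $n\ge1/\gamma$. In either setting
\begin{equation}\label{lower}
\mathcal E(n,n_0,M)\ge\max\Bigl\{\frac1{4n\gamma},\ \frac{(M-1)\rho^{n_0}}{6n^2\gamma^2}\Bigr\},
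\end{equation}
even if only kernels with $\beta\le1-\gamma$ are admitted. If $\gamma\le1/2$, then
\begin{equation}\label{order}
\mathcal E(n,n_0,M)\asymp\frac1{n\gamma}+\frac{M\rho^{n_0}}{n^2\gamma^2},
\end{equation}
with constants that depend only on $p$.
\end{theorem}

Taking $n=\lceil1/\gamma\rceil$ in \eqref{lower} shows that \eqref{bound} can hold on the whole class only if $(M-1)\rho^{n_0}\le10^5$. Since $\log(\rho^{-1})\ge2\gamma/\kappa$, see \eqref{rates}, the burn-in \eqref{burn} is optimal up to an additive term $O(\gamma^{-1}\kappa\log\kappa)$.

Novak and Rudolf \cite[Section~4]{NR} asked whether, for reversible chains with $\beta<1$, a bound of the form $2/(n(1-\beta))+C\alpha^{n_0}/n^2$ with $\alpha<1$ holds on the unit ball of $L_2$. The answer is negative. Put
\[
\Delta_n=\frac1{n^2}\sum_{i,j=1}^nb^{|i-j|}=\frac{2-\gamma}{n\gamma}-\frac{2b(1-b^n)}{n^2\gamma^2}.
\]

\begin{theorem}\label{ltwo}
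For every $\gamma\in(0,1)$ and $M>1$ there are a reversible kernel with $\beta\le1-\gamma$ and an initial distribution with $\norm h\infty=M$ such that
\[
\sup_{\norm f2\le1}e_\nu(S_{n,n_0},f)^2=M\Delta_n\qquad\text{for all }n\ge1,\ n_0\ge0.
\]
\end{theorem}

In Section~\ref{chains} we show that time averages of the densities of the chain are bounded, up to a remainder which decays at the optimal rate. Section~\ref{errors} turns this into an error bound, and Section~\ref{burnin} contains the proof of Theorem~\ref{main}. The examples of Section~\ref{examples} yield Theorems~\ref{sharp} and~\ref{ltwo}. Related work is discussed in Section~\ref{notes}.

\section{Markov chains}\label{chains}

In this section \eqref{gap} holds and $q\in(1,\infty)$ is arbitrary. Let $T$ be either $P$ or its adjoint $P^*$, which acts on densities. Then $T$ is a positive contraction on every $L_s$, with $T1=1$ and $ST=S$. For operators, $A\le B$ means that $A\varphi\le B\varphi$ for all $\varphi\ge0$. The Riesz--Thorin theorem is always applied over the complex numbers, where it holds with constant one.

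A Hilbert space contraction and its adjoint have the same fixed vectors. So \eqref{gap} implies that $I-P$ has closed and dense range in $L_2^0$, and its inverse has norm at most $1/\gamma$. The same then holds for $I-P^*$. For both choices of $T$ we obtain
\begin{equation}\label{poincare}
\gamma^2\norm\varphi2^2\le\norm{(I-T)\varphi}2^2+\gamma^2S(\varphi)^2,\qquad\varphi\in L_2.
\end{equation}
We average over a geometric time window. Let
\[
a=\frac1{1+\gamma},\qquad R=(1-a)\sum_{j\ge0}a^jT^j=\gamma\bigl((1+\gamma)I-T\bigr)^{-1},
\]
and put $l=\lceil1/\gamma\rceil-1$ and $m=\lceil7/\gamma\rceil$.

\begin{lemma}\label{res}
\begin{enumerate}[(i)]
\item We have $(I-T)R=\gamma(I-R)$, $TR\le(1+\gamma)R$ and $RT^l\le\eu R^2$.
\item We have $\norm{R^k-S}{L_2\to L_2}\le2^{-k/2}$ for $k\ge0$. For $s\in(1,\infty)$ the series $G=\sum_{k\ge1}(R^k-S)$ converges in the operator norm of $L_s$, with $\norm G{L_s\to L_s}\le3s^*$ and $(I-T)G=\gamma(I-S)$.
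\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from $TR=(1+\gamma)R-\gamma I$. Let $k=l+1$. For $j\ge l$ the coefficient of $T^j$ in $R^2$, divided by that in $RT^l$, is
\[
(1-a)(j+1)a^l\ge k\gamma(1+\gamma)^{-k}.
\]
The right side increases in $\gamma\in[1/k,1/(k-1)]$, so it is at least $(1+1/k)^{-k}\ge1/\eu$.

For $g\in L_2^0$ we have $\scalar g{(I-T)g}\ge0$, hence $\norm{\gamma g+(I-T)g}2^2\ge2\gamma^2\norm g2^2$. This gives the bound on $L_2$. On $L_1$ and $L_\infty$ the norm of $R^k-S$ is at most $2$, so on $L_s$ it is at most $2\cdot2^{-k/s^*}$ by interpolation. The sum of these bounds is at most $2s^*/\log2$. Finally, $(I-T)R^k=\gamma(R^{k-1}-R^k)$ telescopes.
\end{proof}

The next inequality is the main tool. Its point is that the rate is exactly $b$, with no polynomial factor.

\begin{lemma}\label{key}
For $0\le\varphi\in L_2$ and every integer $t\ge0$,
\[
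\norm{RT^{t+m}\varphi}2^2\le\tfrac18b^{2t}\norm\varphi2^2+49\,S(\varphi)^2.
\]
\end{lemma}

\begin{proof}
Put $N=t+m$. For $j\ge0$ let $H_j=RT^j\varphi$, $w_j=b^{-\min\{j,t\}}$ and $u_j=w_jH_j$. For $j<0$ let $u_j=a^{|j|}H_0$. Then
\[
u_j-Tu_{j-1}=
\begin{cases}
(1-a)a^{|j|}\varphi,&j\le0,\\
\gamma u_j,&1\le j\le t,\\
0,&j>t.
\end{cases}
\]
For $j\ge0$ define
\[
\Phi_j=\Bigl(\sum_{i\le j}u_i^2\Bigr)^{1/2},\qquad
z=\sqrt{\frac{\gamma}{2+\gamma}}\,\varphi,\qquad
V_j=\bigl(z^2+\gamma^2\Phi_{\min\{j,t\}}^2\bigr)^{1/2}.
\]
Then $\Phi_0=H_0/\sqrt{1-a^2}$, $z=(I-aT)\Phi_0$ and $\sum_{i\le j}(u_i-Tu_{i-1})^2\le V_j^2$.

The Euclidean norm is a countable supremum of linear forms and $T$ is positive. Hence $(\sum_{i<j}(Tu_i)^2)^{1/2}\le T\Phi_{j-1}$. The triangle inequality gives $\Phi_j\le T\Phi_{j-1}+V_j$ for $j\ge1$, and so
\[
\Phi_N\le U:=T^N\Phi_0+\sum_{j=1}^NT^{N-j}V_j.
\]
Summation by parts yields $(I-T)U=V_N-W$, where
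\[
W=T^N\bigl(V_0-(I-T)\Phi_0\bigr)+\sum_{j=1}^tT^{N+1-j}(V_j-V_{j-1}).
\]

We estimate the terms of $W$. From $z\le V_0\le z+\gamma\Phi_0$ and $(I-T)\Phi_0=z-(1-a)T\Phi_0$ we get
\begin{equation}\label{first}
0\le V_0-(I-T)\Phi_0\le\frac{\gamma H_0+(1-a)H_1}{\sqrt{1-a^2}},
\qquad
\frac{\gamma+1-a}{\sqrt{1-a^2}}=\sqrt{\gamma(2+\gamma)}\le\sqrt{3\gamma}.
\end{equation}
By Lemma~\ref{res}(i) we have $u_{j-1}\ge ab\,u_j$ for all $j\le t$. For $1\le j\le t$ it follows that
\[
\Phi_j+\Phi_{j-1}\ge\frac{1+ab}{\sqrt{1-a^2b^2}}\,u_j=\frac{u_j}{\sqrt\gamma}.
\]
Thus $V_j+V_{j-1}\ge\sqrt\gamma\,u_j$. Since $V_j^2-V_{j-1}^2=\gamma^2u_j^2$, we obtain
\begin{equation}\label{second}
0\le V_j-V_{j-1}\le\gamma^{3/2}u_j=\sqrt\gamma\,(w_j-w_{j-1})H_j,\qquad1\le j\le t.
\end{equation}
The sequence $\norm{H_j}2$ is non-increasing. So \eqref{first} and \eqref{second} give
\[
W\ge0,\qquad\norm W2\le\sqrt{3\gamma}\,w_t\norm{H_N}2.
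\]
Integrating \eqref{first} and \eqref{second} gives $S(V_j)\le\sqrt{3\gamma}\,w_jS(\varphi)$ for $j\ge0$. Moreover $\Phi_0\le V_0/\gamma$ and $\sum_{j=1}^tw_j=(w_t-1)/\gamma$. Therefore
\[
S(U)\le\sqrt{3\gamma}\,w_t(\gamma^{-1}+m)S(\varphi).
\]

Now apply \eqref{poincare} to $U$. As $V_N$ and $W$ are non-negative,
\[
\gamma^2\norm{\Phi_N}2^2\le\norm{V_N}2^2+\norm W2^2+\gamma^2S(U)^2.
\]
Here $\norm{V_N}2^2\le\frac\gamma2\norm\varphi2^2+\gamma^2\norm{\Phi_t}2^2$ and $\norm{\Phi_N}2^2\ge\norm{\Phi_t}2^2+mw_t^2\norm{H_N}2^2$. We cancel $\gamma^2\norm{\Phi_t}2^2$ and divide by $\gamma w_t^2$. With $x=\gamma m\in[7,8]$ the result is
\[
(x-3)\norm{H_N}2^2\le\tfrac12b^{2t}\norm\varphi2^2+3(1+x)^2S(\varphi)^2.
\]
It remains to note that $3(1+x)^2\le49(x-3)$ on $[7,8]$.
\end{proof}

Combining the lemma with its dual gives a pointwise bound with a small remainder.

\begin{prop}\label{trunc}
For $0\le\varphi\in L_q$ and integers $k,t\ge0$,
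\[
\Bigl\Vert\Bigl(\bigl|(R^{k+2}T^{t+2m+1}-S)\varphi\bigr|-53\cdot2^{-k/2}S(\varphi)\Bigr)_+\Bigr\Vert_q
\le2\cdot2^{-k/\kappa}\,b^{2t/\kappa}\norm\varphi q.
\]
\end{prop}

\begin{proof}
Let $0\le\psi\in L_2$, $j\ge0$ and $y=(RT^{j+m}\psi-7\norm\psi2)_+$. Lemma~\ref{key} for $T^*$ gives
\[
\norm y2^2=\scalar y{RT^{j+m}\psi}-7\norm\psi2S(y)\le b^j\norm\psi2\norm y2.
\]
Hence
\begin{equation}\label{dual}
\norm{(RT^{j+m}\psi-7\norm\psi2)_+}2\le b^j\norm\psi2.
\end{equation}

Write $A=R^{k+2}T^{t+2m+1}-S$, $\varepsilon=2^{-k/2}$ and $\mathcal N\varphi=(|A\varphi|-53\varepsilon S(\varphi))_+$. We claim that $\norm{\mathcal N\varphi}2\le\varepsilon b^t\norm\varphi2$ for $0\le\varphi\in L_2$. By homogeneity we may assume $S(\varphi)=1$. With $H_i=RT^i\varphi$, Lemma~\ref{key} implies
\[
\norm{H_{i+m}}2\le\max\{7.5,\ b^i\norm\varphi2\},\qquad i\ge0.
\]
If $b^t\norm\varphi2\ge7.5$, then $\norm{A\varphi}2\le\varepsilon\norm{H_{t+m}}2\le\varepsilon b^t\norm\varphi2$.

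Otherwise let $i\le t$ be the least non-negative integer with $b^i\norm\varphi2<7.5$. Then
\[
\norm{H_{i+m}}2\le\min\{7.5,\ b^{i-1}\norm\varphi2\},
\]
by minimality if $i\ge1$ and by contractivity if $i=0$. Put $\psi=|(R^k-S)H_{i+m}|$. Then $\norm\psi2\le\varepsilon\norm{H_{i+m}}2$ and $|A\varphi|\le RT^{(t+1-i)+m}\psi$. The claim follows from \eqref{dual}, since $7\cdot7.5\le53$.

On non-negative functions $\mathcal N$ is subadditive, with $\norm{\mathcal N\varphi}1\le2\norm\varphi1$ and $\norm{\mathcal N\varphi}\infty\le\norm\varphi\infty$. The interpolation Lemma~\ref{interp} completes the proof.
\end{proof}

From now on let $T=P^*$, unless stated otherwise, let $h\in L_q$, and put
\[
h_j=T^jh,\qquad H_j=Rh_j,\qquad Z_j=Gh_j.
\]
Thus $h_j$ is the density of $X_{j+1}$. By Lemma~\ref{res},
\begin{equation}\label{ident}
\gamma h_j=(1+\gamma)H_j-H_{j+1},\qquad\gamma(h_j-1)=Z_j-Z_{j+1}.
\end{equation}

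\begin{coro}\label{dens}
For integers $i,t\ge0$ and $j\ge i+t+19/\gamma$,
\[
\norm{(H_j-400)_+}q\le15\,b^{2t/\kappa}\norm{H_i}q,\qquad
\norm{(|Z_j|-730)_+}q\le15\kappa\,b^{2t/\kappa}\norm{H_i}q.
\]
\end{coro}

\begin{proof}
Let $d=b^{2t/\kappa}\norm{H_i}q$. Proposition~\ref{trunc} with $\varphi=H_i$ shows that
\[
\norm{(|R^{k+3}h_r-1|-53\cdot2^{-k/2})_+}q\le2\cdot2^{-k/\kappa}d,\qquad k\ge0,\quad r\ge i+t+2m+1.
\]
Since $2m+1+2l\le19/\gamma$, we may take $r=j$, $j-l$ or $j-2l$. By Lemma~\ref{res}(i) we have $H_j\le\eu^2R^3h_{j-2l}$ and $R^2h_j\le\eu R^3h_{j-l}$. As $54\eu^2<400$ and $54\eu<147$, it follows that
\[
\norm{(H_j-400)_+}q\le15d,\qquad\norm{(R^2h_j-147)_+}q\le6d.
\]
Finally,
\[
|Z_j|\le|H_j-1|+|R^2h_j-1|+\sum_{k\ge0}|R^{k+3}h_j-1|.
\]
The thresholds add up to $400+147+53/(1-2^{-1/2})<730$. The remainders have total norm at most $(21+4\kappa)d\le15\kappa d$.
\end{proof}

We turn to reversible chains, where $T=P$. Integrating $\theta\tanh y\le\tanh(\theta y)\le\tanh y$ over $[0,\xi]$ and using $1-\theta^2=4/(qq')$ gives
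\begin{equation}\label{rates}
b\le b^{4/(qq')}\le\rr\le\rg=b^{2/\kappa}.
\end{equation}
The last inequality is strict for $q\ne2$.

\begin{lemma}\label{sv}
Let $K$ be reversible and $0\le\Psi\in L_q$. Then
\[
\scalar{\Psi^{q-1}}{P\Psi}\le\rr\Bigl(\norm\Psi q^q+\frac\gamma b\,S(\Psi^{q/2})^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $F(x)=\cosh(\theta\operatorname{arcosh}x)$ for $x\ge1$. The derivative $F'(\cosh y)=\theta\sinh(\theta y)/\sinh y$ lies in $[0,1]$ and is non-increasing, because $y\coth y$ is increasing. So $F$ is concave. Its tangent at $x=1/b$ gives
\[
\cosh(\theta y)\le A\cosh y+B\quad(y\in\mathbb R),\qquad A\in[0,1],\qquad A+Bb=\rr.
\]
Taking $y=0$ shows $B\ge0$, and clearly $B\le\rr/b$. Put $\eu^y=x_1/x_2$ and multiply by $x_1x_2$. For all $x_1,x_2\ge0$ this yields
\[
\tfrac12\bigl(x_1^{1+\theta}x_2^{1-\theta}+x_1^{1-\theta}x_2^{1+\theta}\bigr)\le\tfrac A2(x_1^2+x_2^2)+Bx_1x_2.
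\]
Let $\varphi=\Psi^{q/2}$. Insert $x_1=\varphi(x)$ and $x_2=\varphi(x')$, and integrate with respect to the symmetric measure $\pi(\dint x)K(x,\dint x')$. Since $\theta=|1-2/q|$, we obtain
\[
\scalar{\Psi^{q-1}}{P\Psi}\le A\norm\varphi2^2+B\scalar\varphi{P\varphi}.
\]
By \eqref{gap} and self-adjointness, $\scalar\varphi{P\varphi}\le b\norm\varphi2^2+\gamma S(\varphi)^2$.
\end{proof}

\begin{prop}\label{both}
Let $j_0=\lceil19/\gamma\rceil$, let $t\ge0$ be an integer and put $L=\max\{1,\rho^t\norm hq\}$. In either setting
\[
\norm{H_{j_0+t}}q\le8100\,\kappa^2L/b.
\]
\end{prop}

\begin{proof}
In the general setting Corollary~\ref{dens} gives the bound $415L$. The case $t=0$ is trivial. So let $K$ be reversible, $\rho=\rr$ and $t\ge1$. Define
\[
x_j=\rho^{t-j}H_{j_0+j}\quad(0\le j<t),\qquad x_t=\tfrac12H_{j_0+t},\qquad\Psi=\Bigl(\sum_{j=0}^tx_j^q\Bigr)^{1/q}.
\]
Then $Px_{j-1}=\rho x_j$ for $1\le j<t$, and $Px_{t-1}=2\rho x_t$. H\"older's inequality for sums gives
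\[
\scalar{\Psi^{q-1}}{P\Psi}\ge\sum_{j=1}^t\scalar{x_j^{q-1}}{Px_{j-1}}=\rho\bigl(\norm\Psi q^q-\norm{x_0}q^q+\norm{x_t}q^q\bigr).
\]
Let $s=\max\{1,q/2\}$, so that $S(\Psi^{q/2})^2\le\norm\Psi s^q$. Comparison with Lemma~\ref{sv} yields
\begin{equation}\label{defect}
\norm{H_{j_0+t}}q\le2L+2b^{-1}\gamma^{1/q}\norm\Psi s.
\end{equation}

Let $\vartheta=\max\{0,(q-2)/(q-1)\}$. We claim that
\begin{equation}\label{xj}
\norm{x_j}s\le415L\rho^{(1-\vartheta)(t-j)},\qquad0\le j\le t.
\end{equation}
For $q\le2$ this holds because each $H_i$ is a probability density. For $q>2$, H\"older's inequality gives $\norm hs\le\norm hq^\vartheta$, and \eqref{rates} gives
\[
b^{2/s^*}\le b^{2/(ss')}=b^{4\vartheta/(qq')}\le\rho^\vartheta.
\]
Corollary~\ref{dens} with exponent $s$ therefore shows
\[
\norm{H_{j_0+j}}s\le400+15(\rho^j\norm hq)^\vartheta\le415L\rho^{-\vartheta(t-j)},
\]
which proves \eqref{xj}.

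Let $k=\lfloor1/\gamma\rfloor$, so that $1/2\le\gamma k\le1$. For $0\le i<k$ both $(1+\gamma)^i$ and $b^{-i}$ are at most $\eu$. By Lemma~\ref{res}(i) and $\rho\ge b$ we get $x_{j+i}\le\eu^2x_j$ whenever $j+i\le t$. Splitting the sum in $\Psi$ into blocks of length $k$ gives
\[
\gamma^{1/q}\Psi\le\eu^2\sum_{0\le i\le t/k}x_{ik}.
\]
Since $1-\vartheta\ge1/\kappa$, \eqref{rates} implies $\rho^{(1-\vartheta)k}\le\exp(-\kappa^{-2})$. Summing the geometric series in \eqref{xj}, we obtain
\[
\gamma^{1/q}\norm\Psi s\le415\,\eu^2(1+\kappa^2)L\le3900\,\kappa^2L.
\]
Now \eqref{defect} proves the assertion.
\end{proof}

\section{Error bounds}\label{errors}

We express the effect of the burn-in by a number $\delta\ge0$ such that
\begin{equation}\label{hyp}
\max\bigl\{\norm{(H_{n_0+j}-400)_+}q,\ \norm{(|Z_{n_0+j}|-730)_+}q\bigr\}\le\delta\,b^{2j/\kappa}\qquad\text{for all }j\ge0.
\end{equation}
A direct martingale decomposition would leave a mixed term of order $(n\gamma)^{-3/2}$ in the mean square error. We absorb this term into the distance between the asymptotic variance and its upper bound.

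\begin{prop}\label{err}
Let $p\in(2,\infty)$, $q=p/(p-2)$ and $h\in L_q$, and assume \eqref{gap} and \eqref{hyp}. For $\norm fp\le1$, $g=f-S(f)$ and $n\ge1$,
\[
e_\nu(S_{n,n_0},f)^2\le\Bigl(\frac{2-\gamma}{n\gamma}+\frac{15450}{n^2\gamma^2}\Bigr)\norm g2^2+\frac{700\,\kappa^3\delta}{n^2\gamma^2}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{res}(ii) for $T=P$ there is a $v\in L_2^0$ with $(I-P)v=\gamma g$ and $\norm vp\le3p\le6\kappa$. By \eqref{gap} we have $\norm v2\le\norm g2$. Put
\[
r=g-v,\qquad\phi=g(v+Pv)=\gamma^{-1}\bigl(v^2-(Pv)^2\bigr),\qquad\tau=S(\phi)\ge0.
\]
Then $\norm rp\le7\kappa$, $\norm\phi1\le2\norm g2^2$ and $\norm\phi{p/2}\le24\kappa$. From $\tau=2\scalar gv-\gamma\norm g2^2$ and $\norm v2\le\norm g2$ we get
\begin{equation}\label{slack}
\tau+\norm r2^2\le(2-\gamma)\norm g2^2.
\end{equation}
Let $Y_j=X_{n_0+1+j}$, which has density $h_{n_0+j}$, and define
\[
\Sigma_n=\gamma\sum_{j=0}^{n-1}g(Y_j),\qquad A_n=\E\Sigma_n^2,\qquad C_n=\E[\Sigma_nv(Y_n)].
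\]
These expectations are finite because $2/p+1/q=1$. We have to estimate $A_n=n^2\gamma^2e_\nu(S_{n,n_0},f)^2$.

\emph{Step 1: an identity.} The Markov property gives $C_{j+1}=\E[\Sigma_{j+1}Pv(Y_j)]$. Also $\Sigma_{j+1}+Pv(Y_j)=\Sigma_j+v(Y_j)$. Squaring and taking expectations gives
\[
A_{j+1}+2C_{j+1}=A_j+2C_j+\gamma\E\phi(Y_j).
\]
We sum over $j$ and use \eqref{ident} and \eqref{hyp}:
\begin{equation}\label{sum}
A_n+2C_n=n\gamma\tau+\scalar{Z_{n_0}-Z_{n_0+n}}\phi\le n\gamma\tau+B,
\qquad B:=2920\norm g2^2+48\kappa\delta.
\end{equation}

\emph{Step 2: the mixed term.} We have $Pv=bv-\gamma r$ and $gv=v^2+rv\ge-r^2/4$. With $\varepsilon_j^2=\E r(Y_j)^2$ this gives
\begin{align*}
C_{j+1}&=bC_j+b\gamma\,\E[(gv)(Y_j)]-\gamma\,\E[\Sigma_{j+1}r(Y_j)]\\
&\ge bC_j-\tfrac14\gamma\varepsilon_j^2-\gamma\varepsilon_j\sqrt{A_{j+1}}.
\end{align*}
Put $\eta_n^2=\gamma\sum_{j<n}b^{n-1-j}\varepsilon_j^2$ and $A_n^*=\max_{j\le n}A_j$. Iteration and the Cauchy--Schwarz inequality give $-C_n\le\eta_n^2/4+\eta_n\sqrt{A_n^*}$. Hence
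\begin{equation}\label{rec}
A_n\le n\gamma\tau+B+\tfrac12\eta_n^2+2\eta_n\sqrt{A_n^*}.
\end{equation}

\emph{Step 3: a bound for $\eta_n$.} The first identity in \eqref{ident} implies
\[
\gamma\sum_{j<n}b^{n-1-j}h_{n_0+j}\le b^nH_{n_0}+2\gamma\sum_{j<n}b^{n-1-j}H_{n_0+j}.
\]
The weights on the right add up to at most $2$. Let $\alpha=b^{1/\kappa}$. By \eqref{hyp} we have $\scalar{H_{n_0+j}}{r^2}\le400\norm r2^2+\delta\alpha^j\norm rp^2$. Since $b/\alpha\le\sqrt b$,
\[
b^n+2\gamma\sum_{j<n}b^{n-1-j}\alpha^j\le\Bigl(1+\frac{2\gamma}{1-\sqrt b}\Bigr)\alpha^{n-1}\le5\alpha^{n-1}.
\]
Together with \eqref{slack} this shows
\begin{equation}\label{eta}
\eta_n^2\le800\norm r2^2+5\delta\alpha^{n-1}\norm rp^2\le\eta^2:=1600\norm g2^2+5\delta\norm rp^2.
\end{equation}

\emph{Step 4: conclusion.} Taking the maximum in \eqref{rec} gives $(\sqrt{A_n^*}-\eta)^2\le n\gamma\tau+B+3\eta^2/2$. Thus
\[
\sqrt{A_n^*}\le\sqrt{n\gamma\tau}+\eta+\sqrt{B+3\eta^2/2}.
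\]
We insert this into \eqref{rec} and use $2xy\le x^2+y^2$:
\[
A_n\le n\gamma\tau+2\eta_n\sqrt{n\gamma\tau}+2B+5\eta^2.
\]
Since $n\gamma\alpha^{n-1}\le\gamma/(1-\alpha)\le\kappa$, the first bound in \eqref{eta} yields
\[
2\eta_n\sqrt{n\gamma\tau}\le2\sqrt{800\tau\cdot n\gamma\norm r2^2}+2\sqrt{5\tau\cdot\kappa\delta\norm rp^2}
\le n\gamma\norm r2^2+805\tau+\kappa\delta\norm rp^2.
\]
By \eqref{slack} we arrive at
\[
A_n\le\bigl(n\gamma(2-\gamma)+1610+5840+8000\bigr)\norm g2^2+\bigl(49\kappa^2(\kappa+25)+96\kappa\bigr)\delta.
\]
As $\kappa\ge2$, the coefficient of $\delta$ is at most $700\kappa^3$.
\end{proof}

\section{Burn-in}\label{burnin}

\begin{lemma}\label{choice}
Let $q\in(1,\infty)$ and $h\in L_q$. Let $t\ge0$ be an integer, $L=\max\{1,\rho^t\norm hq\}$ and $n_0\ge t+n_*-1$. In either setting \eqref{hyp} holds with $\delta=L/(700\kappa^3)$.
\end{lemma}

\begin{proof}
Let $t'=\lceil3\kappa\log(25\kappa)/\gamma\rceil$. Then $n_0\ge j_0+t+t'+19/\gamma$ and $b^{2t'/\kappa-1}\le\eu(25\kappa)^{-6}$. Apply Corollary~\ref{dens} with $i=j_0+t$ and with $t'+j$ in place of $t$. By Proposition~\ref{both}, the left side of \eqref{hyp} is at most
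\[
15\kappa\cdot8100\kappa^2L\cdot\eu(25\kappa)^{-6}\,b^{2j/\kappa}.
\]
The claim follows from $700\cdot15\cdot8100\,\eu\le25^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i) take $t=\lceil\log\norm hq/\log(\rho^{-1})\rceil$ in Lemma~\ref{choice}. Then $L=1$, and Proposition~\ref{err} gives \eqref{bound} because $\norm g2\le1$.

For (ii) let $\norm fp\le1$, $g=f-S(f)$, $d_0=g^2$ and $d_k=2gP^kg$ for $k\ge1$. Expanding the square as in \cite[Section~3.2]{Ru} and using \eqref{ident} gives
\begin{align*}
n^2\bigl(e_\nu(S_{n,n_0},f)^2-e_\pi(S_{n,0},f)^2\bigr)
&=\sum_{k=0}^{n-1}\sum_{j=0}^{n-k-1}\scalar{h_{n_0+j}-1}{d_k}\\
&=\frac1\gamma\sum_{k=0}^{n-1}\scalar{Z_{n_0}-Z_{n_0+n-k}}{d_k}.
\end{align*}
Since $\beta\le b$, interpolation gives $\norm{T^k-S}{L_s\to L_s}\le2b^{2k/s^*}$ for $T=P$ and $T=P^*$. Hence $\norm{d_k}{p/2}\le8b^{k/\kappa}$ and $\sum_k\norm{d_k}{p/2}\le8\kappa/\gamma$.

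Let $n_1$ be the least integer satisfying \eqref{burn}. Lemma~\ref{choice} gives $\norm{Z_{n_1}}q\le731$. For $j\ge n_0$ we have $j-n_1\ge n_*-1$ and $Z_j=(T^{j-n_1}-S)Z_{n_1}$. So $\norm{Z_j}q\le1462(25\kappa)^{-6}$, and the difference displayed above is at most $2/\gamma^2$. Finally, $\beta\le b$ implies $e_\pi(S_{n,0},f)^2\le\Delta_n\le(2-\gamma)/(n\gamma)$.
\end{proof}

For $p\le2$ the same burn-in controls the absolute mean error.

\begin{coro}\label{abs}
Let $p\in(1,2]$, $q=p/(p-1)$ and $h\in L_q$. In either setting, \eqref{burn} and $n\ge1/\gamma$ imply
\[
\E|S_{n,n_0}(f)-S(f)|\le2500\,(n\gamma)^{1/p-1}\norm fp.
\]
\end{coro}

\begin{proof}
For $f\in L_2$, with $g=f-S(f)$ and $v=\gamma(I-P)^{-1}g$,
\[
n^2e_\pi(S_{n,0},f)^2\le\frac2\gamma\sum_{j=1}^n\scalar g{(I-P^j)v}\le\frac{4n}\gamma\norm f2^2.
\]
Consider the linear map $f\mapsto\sum_{j=1}^ng(X_j)$ for the stationary chain. It has norm at most $2n$ on $L_1$ and at most $2\sqrt{n/\gamma}$ on $L_2$. Hence its norm on $L_p$ is at most $2n(n\gamma)^{-1/q}$.

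Let $F(x)=\E\bigl[\,|\sum_{j=1}^ng(X_j)|\bigm|X_1=x\bigr]$. Then $\norm Fp\le2n(n\gamma)^{-1/q}\norm fp$ and $|F-PF|\le|g|+P^n|g|$. By \eqref{ident} and Lemma~\ref{choice},
\begin{align*}
n\,\E|S_{n,n_0}(f)-S(f)|&=\scalar{h_{n_0}}F=\scalar{H_{n_0}}{F+\gamma^{-1}(F-PF)}\\
&\le401\bigl(2n(n\gamma)^{-1/q}+4/\gamma\bigr)\norm fp.
\end{align*}
Since $1/\gamma\le n(n\gamma)^{-1/q}$, the assertion follows.
\end{proof}

\section{Examples}\label{examples}

\subsection*{Walks on the half-line}
Let $D=\{0,1,2,\dots\}$ and $\pi(k)=(1-\omega)\omega^k$. We consider three kernels with stationary distribution $\pi$.
\begin{enumerate}[(a)]
\item Let $\omega=b^2$. Move from $k$ to $k+1$ with probability $b^2$, and otherwise to $0$.
\item Let $\omega=b^2$ and take the time reversal of (a). It moves from $k\ge1$ to $k-1$, and from $0$ to a sample of $\pi$.
\item Let $\omega=\eu^{-2\xi}$. Move from $k$ to $k+1$ with probability $b\eu^{-\xi}/2$, and to $\max\{k-1,0\}$ with probability $b\eu^\xi/2$. This kernel is reversible.
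\end{enumerate}
For $k\ge2$ let $x$ and $y$ be the probabilities of moving to $k+1$ and to $k-1$. Put $\lambda(s)=x\omega^{-1/s}+y\omega^{1/s}$. In the three cases $\lambda(s)$ equals
\[
b^{2-2/s},\qquad b^{2/s},\qquad\frac{\cosh((1-2/s)\xi)}{\cosh\xi}.
\]
In particular $\lambda(2)=b$, and $\lambda(s)\ge b^2$ for $s\ge1$.

All three kernels have $\beta\le b$. Indeed, if $\varphi(0)=0$, then $\varphi(\cdot+1)$ and $\varphi(\max\{\cdot-1,0\})$ have $L_2$-norms $\omega^{-1/2}\norm\varphi2$ and $\omega^{1/2}\norm\varphi2$. So $\norm{P\varphi}2\le b\norm\varphi2$ in cases (a) and (c). For $g\in L_2^0$ take $\varphi=g-g(0)$. Then
\[
\norm{Pg}2^2+g(0)^2\le b^2\bigl(\norm g2^2+g(0)^2\bigr),
\]
which gives $\beta\le b$. Case (b) follows by taking adjoints.

Let $p\in[2,\infty)$ and $1/q=1-2/p$. With $I_N=\{N+1,\dots,2N\}$ define
\[
f_N=(N\pi)^{-1/p}\mathbf 1_{I_N},\qquad\psi_N=(N\pi)^{-1/q}\mathbf 1_{I_N}.
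\]
Then $\norm{f_N}p=\norm{\psi_N}q=1$. Since $p,q>1$ and $\pi(I_N)\to0$, both $S(f_N)$ and $S(\psi_N)$ tend to zero.

\begin{lemma}\label{spike}
Let $c\ge0$, and for large $N$ let $\nu_N$ have a density which is at least $c\psi_N$. Then for each of the three kernels
\[
\liminf_{N\to\infty}e_{\nu_N}(S_{n,n_0},f_N)^2\ge\frac c{n^2}\sum_{i,j=0}^{n-1}\lambda(p/2)^{n_0+\min\{i,j\}}\lambda(p)^{|i-j|}.
\]
\end{lemma}

\begin{proof}
Let $0\le i\le j<n$, and let $k\in I_N$ have distance more than $n+n_0$ from the complement of $I_N$. Counting only nearest neighbor steps gives
\[
P^{n_0+i}(f_NP^{j-i}f_N)(k)\ge\lambda(p/2)^{n_0+i}\lambda(p)^{j-i}f_N(k)^2.
\]
There are $N-2(n+n_0)$ such $k$, and $\psi_N(k)f_N(k)^2\pi(k)=1/N$ for each of them. The $\nu_N$-integral of the left side is $\E[f_N(X_{n_0+1+i})f_N(X_{n_0+1+j})]$. Summing over $i$ and $j$ gives the stated bound for $\liminf_N\E S_{n,n_0}(f_N)^2$. Since $S(f_N)\to0$, it also holds for the error.
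\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the symmetric chain on $\{-1,1\}$ with second eigenvalue $b$, with $\nu=\pi$ and $f(x)=x$. Its mean square error is $\Delta_n$. By concavity of $k\mapsto1-b^k$ and $n\ge1/\gamma$,
\[
n^2\Delta_n\ge\frac1\gamma\sum_{k=1}^n(1-b^k)\ge\frac{n(1-b^n)}{2\gamma}\ge\frac n{4\gamma}.
\]
This is the first lower bound.

For the second one use (c) in the reversible setting. In the general setting use (a) if $p\le4$ and (b) if $p>4$. In each case $\lambda(p/2)=\rho$. For large $N$ the function $1+(M-1)(\psi_N-S(\psi_N))$ is a probability density. It dominates $(M-1)\psi_N$ and has $L_q$-norm at most $M$. Lemma~\ref{spike} and $\lambda\ge b^2$ give
\[
n^2\mathcal E(n,n_0,M)\ge(M-1)\rho^{n_0}\Bigl(\sum_{i<n}b^{2i}\Bigr)^2\ge(M-1)\rho^{n_0}\frac{(1-\eu^{-2})^2}{4\gamma^2}.
\]
This proves \eqref{lower}. It also proves the lower bound in \eqref{order}, since $n\gamma\ge1$.

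Now let $\gamma\le1/2$, so that $b^{1/\gamma}\ge1/4$. Then $\rho^{-n_*}$ and $b^{-j_0}$ are bounded in terms of $p$. If $n_0\ge n_*$, we apply Lemma~\ref{choice} with $t=\lceil n_0-n_*\rceil$. If $n_0<n_*$, then \eqref{hyp} holds with $\delta=15\kappa b^{-j_0}M$. For $j\ge j_0$ this follows from Corollary~\ref{dens}, and for $j<j_0$ from $\norm{H_i}q\le M$ and $\norm{Z_i}q\le3\kappa M$. In both cases $\delta\le c_p(1+M\rho^{n_0})$, where $c_p$ depends only on $p$. Proposition~\ref{err} gives the upper bound in \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ltwo}]
Take the kernel (c) and choose $k_0$ with $M\omega^{k_0}\le1$. Let $h$ equal $M$ on $\{k\ge k_0\}$, and let it be constant elsewhere with $S(h)=1$. Then $h\ge M\psi_N$ for $p=2$ and large $N$. Since $\lambda(1)=1$ and $\lambda(2)=b$, Lemma~\ref{spike} gives the lower bound $M\Delta_n$. Conversely, $h\le M$ and $\beta\le b$ give
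\[
e_\nu(S_{n,n_0},f)^2\le Me_\pi(S_{n,0},f)^2\le M\Delta_n\norm f2^2.\qedhere
\]
\end{proof}

\subsection*{The remaining assumptions and constants}

\begin{remark}
The exponent $q$ cannot be lowered. Let the kernel be lazy and $h\notin L_{p/(p-2)}$. By duality there is $0\le f\in L_p$ with $\scalar h{f^2}=\infty$. The chain stays at its initial state for $n+n_0$ steps with probability at least $2^{-n-n_0}$. So the error is infinite for all $n$ and $n_0$.
\end{remark}

\begin{remark}
For $\nu=\pi$, condition \eqref{hyp} holds with $\delta=0$. Proposition~\ref{err} then gives $e_\pi(S_{n,0},f)\le\frac12\norm f2$ for some $n$ of order $1/\gamma$. Conversely, this last property implies \eqref{gap} with $\gamma=1/n$, cf.\ \cite{Ch,Xu}. Indeed, for $g\in L_2^0$ it gives
\[
\frac12\norm g2\le\Bigl\Vert g-\frac1n\sum_{j<n}P^jg\Bigr\Vert_2\le\frac n2\norm{(I-P)g}2.
\]
In this sense \eqref{gap} is necessary for Proposition~\ref{err}, up to an absolute factor in $\gamma$.
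\end{remark}

\begin{remark}\label{cycle}
Under \eqref{gap} alone, no burn-in allows the constant $2$ in place of $16000$ for all $p>2$. Consider the deterministic cycle of length $4n$, started at a point. It satisfies \eqref{gap} with $\gamma=|1-\zeta|$, where $\zeta$ is the first $4n$-th root of unity, and $n\gamma\to1.5707\ldots$ as $n\to\infty$. Let $f$ be the centered indicator function of the $n$ states used by $S_{n,n_0}$. Then $e_\nu(S_{n,n_0},f)^2=3\norm f2^2$. Letting $n\to\infty$ and $p\to2$ shows that any admissible absolute constant exceeds $4$.
\end{remark}

\section{Notes and remarks}\label{notes}

The closest earlier result is \eqref{rudolf}, together with \cite[Theorem~3.41]{Ru}. Its proof rests on the decay of $\norm{P^j-S}{L_s\to L_s}$. Theorem~\ref{sharp} shows that Rudolf's coefficient of $\log\norm hq$ is optimal for general chains and $p\le4$, but not for reversible chains and $p<4$. Bounds with the exact asymptotic variance as leading term are proved in \cite{LMN}, under drift and small set conditions.

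Chatterjee \cite{Ch} showed for finite state spaces that the singular value gap governs the error of the stationary chain, and obtained the bound $4/(n\gamma)$ used in Corollary~\ref{abs}. Xu \cite{Xu} treats general state spaces. For stationary processes in continuous time he obtains the bound $2/(\gamma t)+4/(\gamma t)^2$, and he leaves the combination with a burn-in to future work. Huang and Li \cite{HL} prove Bernstein inequalities under \eqref{gap} for bounded integrands, in which the norm of $h$ appears as a factor. Eberle and L\"orler \cite{EL} observe that iterated time averages converge exponentially fast. Lemma~\ref{res}(ii) is a version of this observation, and it corresponds to a burn-in of random length.

For unbounded integrands under \eqref{gap}, the closest result is due to Hofstadler \cite{Ho}, who improves on \cite{RS}. He bounds the mean square error on the unit ball of $L_2$ by $8\norm h\infty/(n\gamma^2)$. For $p\in(1,2]$ he bounds the absolute mean error by a multiple of $\norm h{p'}(n\gamma^2)^{1/p-1}\norm fp$. These bounds do not improve with $n_0$. Theorem~\ref{ltwo} shows that the factor $\norm h\infty$ in the first bound is unavoidable. Corollary~\ref{abs} removes the factor $\norm h{p'}$ from the second one and replaces $\gamma^2$ by $\gamma$. The interpolation step in its proof is taken from \cite{RS,Ho}.

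Lemma~\ref{key} is an inequality of Doeblin--Fortet type. Its proof is inspired by two ideas from semigroup theory. One is the use of positivity and norms in the time variable in Weis' stability theorem \cite{Weis}. The other is the use of weights in time in the quantitative Gearhart--Pr\"uss theorems \cite{HS,Wei}. Those theorems do not apply here, since $P$ may have further eigenvalues of modulus one.

Lemma~\ref{sv} is a discrete time relative of the Stroock--Varopoulos inequality, and the weights in Proposition~\ref{both} imitate the power inequality for the numerical radius. As $\gamma\to0$ one has $1-\rr\sim4\gamma/(qq')$, the rate familiar from symmetric semigroups; see \cite{CGR} for their $L_q$-convergence. The expression for $\rr$ also occurs as the $\ell_q$-norm of the random walk on a regular tree, see e.g.\ \cite{Ka}. Example (a) is the well known winning streak chain.

Two numerical questions are left open. The best constant in the second term of \eqref{bound} lies between $4$ and $16000$, and we have not determined it. Also, $n_*$ is not optimized, so for $\beta<1$ and moderate $\norm hq$ the burn-in of \cite{Ru} can be shorter than ours.

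\appendix
\section{Interpolation}

The following lemma is a special case of real interpolation, cf.\ \cite{BL}. We include a proof because the map is nonlinear and we need a constant independent of $q$.

\begin{lemma}\label{interp}
Let $\mathcal N$ be a subadditive map of the non-negative functions in $L_1$ into themselves. Suppose that, for some $\eta>0$,
\[
\norm{\mathcal N\varphi}1\le2\norm\varphi1,\qquad\norm{\mathcal N\varphi}2\le\eta\norm\varphi2,\qquad\norm{\mathcal N\varphi}\infty\le\norm\varphi\infty.
\]
Then $\norm{\mathcal N\varphi}q\le2\eta^{2/q^*}\norm\varphi q$ for $q\in(1,\infty)$ and $0\le\varphi\in L_q$.
\end{lemma}

\begin{proof}
The case $q=2$ is given. Let $q>2$ and $\lambda>0$. From $\varphi=\min\{\varphi,\lambda\}+(\varphi-\lambda)_+$ we get
\[
\norm{(\mathcal N\varphi-\lambda)_+}2^2\le\eta^2\norm{(\varphi-\lambda)_+}2^2.
\]
By scaling, $\int_0^\infty(x-\lambda)_+^2\lambda^{q-3}\,\dint\lambda$ is a finite positive multiple of $x^q$. Integration over $\lambda$ therefore gives $\norm{\mathcal N\varphi}q^q\le\eta^2\norm\varphi q^q$.

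Let $q<2$. For $x\ge0$ put
\[
J_\lambda(x)=\min\{x_1+\lambda x_2^2\mid x_1+x_2=x,\ x_1,x_2\ge0\}.
\]
This is non-decreasing in $x$, and the minimum is attained at $x_2=\min\{x,1/(2\lambda)\}$. Split $\varphi=\varphi_1+\varphi_2$ optimally for the parameter $\lambda\eta^2/2$. Then
\[
S(J_\lambda(\mathcal N\varphi))\le\norm{\mathcal N\varphi_1}1+\lambda\norm{\mathcal N\varphi_2}2^2\le2S(J_{\lambda\eta^2/2}(\varphi)).
\]
We have $J_\lambda(x)=xJ_{\lambda x}(1)$ and $0<J_\lambda(1)\le\min\{1,\lambda\}$. So $\int_0^\infty J_\lambda(x)\lambda^{-q}\,\dint\lambda$ is a finite positive multiple of $x^q$. Integration over $\lambda$ gives $\norm{\mathcal N\varphi}q^q\le2(\eta^2/2)^{q-1}\norm\varphi q^q$.
\end{proof}

\end{document}
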